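# A short proof of global solvability for the chemotaxis–Navier–Stokes system with Robin boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the two theorems of Braukhoff and Tang: global classical solvability in dimension at most two, and global weak solvability with uniformly bounded energy in dimension three. The estimate behind both existence results comes from multiplying the equation for $w=\sqrt{c+1}$ by $-\Delta w$. The oxygen equation is never differentiated and never restricted to the boundary. The same computation, with a different shift, bounds $\nabla\sqrt c$. The hypotheses on the boundary data are weakened.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$, and let $\mu>0$. We consider

$$
\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\nabla\cdot(n\nabla c), &\quad \partial_\nu n&=n\,\partial_\nu c\ \text{ on }\Gamma,\\
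c_t+u\cdot\nabla c&=\Delta c-nc, & \partial_\nu c&=\kappa(\gamma-c)\ \text{ on }\Gamma,\\
u_t+u\cdot\nabla u&=\mu\Delta u+\nabla P-n\nabla\varphi,\quad \nabla\cdot u=0, & u&=0\ \text{ on }\Gamma,
\end{aligned}\tag{1}
$$

with initial data $(n_0,c_0,u_0)$.

Unmarked integrals and the norms $\|\cdot\|_p$ are over $\Omega$. We write $Q_T=\Omega\times(0,T)$ and $V=H^1_0\cap L^2_\sigma$, and $A$ is the Stokes operator. For $d=1$, the velocity and all tangential derivatives vanish.

### Known results

The model is due to Tuval et al. [Tu]. For $\kappa=0$, global solvability rests on the functional $\int n\log n+2\int|\nabla\sqrt c|^2$. See Duan–Lorz–Markowich [DLM], Winkler [W12, W16] and, for nonconvex domains, Jiang–Wu–Zheng [JWZ].

Braukhoff [Br] treated the Robin condition with a logistic source. Braukhoff and Tang [BT] removed that source by introducing a boundary energy. Later work treats variants: nonlinear diffusion [WX], a periodic strip [Ji], an elliptic oxygen equation [KA], and planar Euler flow [Ho]. I know of no earlier proof of the theorems of [BT] that is simpler than the original.

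### Statements

A *global weak solution* is a triple with $n,c\ge0$ such that, for every $T$, we have $n,c\in L^1(0,T;W^{1,1})$, $u\in L^2(0,T;V)$ and $nc,\,n\nabla c,\,nu,\,cu\in L^1(Q_T)$, and

$$
\begin{aligned}
\iint n\psi_t+\int n_0\psi(0)&=\iint(\nabla n-n\nabla c-nu)\cdot\nabla\psi,\\
\iint c\psi_t+\int c_0\psi(0)&=\iint\big[(\nabla c-cu)\cdot\nabla\psi+nc\psi\big]-\int_0^\infty\!\!\int_\Gamma\kappa(\gamma-c)\psi,\\
\iint u\cdot\xi_t+\int u_0\cdot\xi(0)&=\iint\big[(\mu\nabla u-u\otimes u):\nabla\xi+n\nabla\varphi\cdot\xi\big]
\end{aligned}
$$

for all $\psi\in C_c^\infty(\overline\Omega\times[0,\infty))$ and all solenoidal $\xi\in C_c^\infty(\Omega\times[0,\infty))^d$.

**Theorem A.** *Let $d\le3$, $0\le\kappa,\gamma\in H^{1/2}(\Gamma)\cap L^\infty(\Gamma)$, and $\varphi\in W^{1,\rho}(\Omega)$ with $\rho>6$. Suppose that*

$$n_0\ge0,\quad n_0\log n_0\in L^1,\qquad 0\le c_0\in L^\infty,\quad \sqrt{c_0}\in H^1,\qquad u_0\in L^2_\sigma .$$

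*Then (1) has a global weak solution with*

$$\sup_{t\ge0}\Big(\int n(t)\log n(t)+\|\nabla\sqrt{c(t)}\|_2^2+\|u(t)\|_2^2\Big)\le C.\tag{2}$$

*The constant depends only on the initial value of this energy, on $\|c_0\|_\infty$, and on $\Omega,\mu,\kappa,\gamma,\varphi$.*

A *classical solution* satisfies (1) pointwise and has the following regularity:

- $n,c,u\in C(\overline\Omega\times[0,\infty))$;
- $n,c\in C^{2,1}(\Omega\times(0,\infty))\cap C^{1,0}(\overline\Omega\times(0,\infty))$;
- $u\in C^{2,1}(\overline\Omega\times(0,\infty))$ and $P\in C^{1,0}(\Omega\times(0,\infty))$.

**Theorem B.** *Let $d\le2$, $0\le\kappa,\gamma\in C^1(\Gamma)$ and $\varphi\in C^1(\overline\Omega)$. Let $0\le n_0\in C(\overline\Omega)$, $0\le c_0\in W^{1,10}$ and $u_0\in D(A^\alpha)$ with $d/4<\alpha<1$. Then (1) has a global classical solution, unique up to adding a function of time to $P$.*

*If the first derivatives of $\kappa,\gamma,\varphi$ are Hölder continuous, then for some $\delta>0$ we have $n,c,u\in C^{2+2\delta,1+\delta}$ and $P\in C^{1+\delta,\delta}$, locally on $\overline\Omega\times(0,\infty)$.*

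These are Theorems 1.2 and 1.1 of [BT], with weaker hypotheses. Four points of comparison should be recorded.

1. [BT] assumes $\sqrt\kappa\in H^1(\Gamma)\cap L^\infty(\Gamma)$, $\sqrt\gamma\in H^1(\Omega)\cap L^\infty(\Gamma)$ and $\inf\gamma>0$. This implies our assumption, because $H^{1/2}(\Gamma)\cap L^\infty(\Gamma)$ is an algebra.
2. The proof in [BT] also uses $\nabla_\Gamma\sqrt\gamma\in L^2(\Gamma)$ and $\int_\Gamma\kappa\gamma|\log c_0|<\infty$. Neither follows from the stated hypotheses; for the second, take $c_0=\operatorname{dist}(\cdot,\Gamma)^2$. We need neither. As in [BT, Lemma 2.10], the constants depend on $\|c_0\|_\infty$.
3. The Hölder class in Theorem B is the one in [BT, Definition 1.1]. It cannot hold for general $C^1$ data. For $\kappa=1$ it forces $\gamma=c+\partial_\nu c$ to have a Hölder derivative, and the fluid equation forces $n\nabla\varphi$ to be Hölder. This is why Theorem B has two parts.
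4. The taxis term has the opposite sign in display (1.1) of [BT]. Our sign is the one in their weak formulation, no-flux condition and energy computation.

### What is simpler

The proof in [BT] differentiates the oxygen equation, which produces the boundary term $\partial_\nu|\partial_\nu\sqrt c|^2$. To cancel it, the equation is restricted to $\Gamma$ and a second evolution identity is derived there. Uniformity in time needs a further entropy and logarithmic Sobolev inequalities. Local and approximate solutions are taken from the nonlinear theory in [Br].

None of these steps occurs here.

- **One test function.** Lemmas 1 and 2 below replace Lemmas 2.3–2.10 of [BT]. The boundary energy arises directly from Green's formula, and for $w=\sqrt{c+1}$ it is bounded.
- **No second entropy.** The dissipation dominates the energy, so the estimate is uniform in time at once.
- **One construction.** The computation needs only $c\in L^2H^2\cap H^1L^2$. Hence one elementary fixed point argument serves all dimensions, with no local existence theory or blow-up criterion.

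Section 5 upgrades the bound on $\nabla c$ to a bound on $\nabla\sqrt c$, including the cases in point 2. It is not needed for existence.

Several ingredients are known. The boundary part of our functional is essentially that of [BT]. The use of Reilly's identity with a monotone boundary condition is classical in elliptic theory [Gr, Chapter 3]. Inequality (6) and the saturation in Section 3 follow [W12]. A shifted square root was used for the fluid-free Neumann problem in [CG].

## 2. An inequality for a single function

We use the trace theorem $H^1(\Omega)\to H^{1/2}(\Gamma)$ and the standard bounds

$$\int_\Gamma f^2\le C\|f\|_2\|f\|_{H^1},\qquad \Big|\int_\Gamma\nabla_\Gamma f\cdot X\Big|\le C\|f\|_{H^{1/2}(\Gamma)}\|X\|_{H^{1/2}(\Gamma)}.\tag{3}$$

We also use Reilly's identity [Gr, Theorem 3.1.1.1]. For $w\in H^2(\Omega)$, with $\tau=\nabla_\Gamma w$ and $h=\partial_\nu w$, it reads

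$$\int\big[(\Delta w)^2-|\nabla^2w|^2\big]=\int_\Gamma\big[-2\tau\cdot\nabla_\Gamma h+h^2\operatorname{div}_\Gamma\nu+\tau\cdot(\nabla_\Gamma\nu)\tau\big].\tag{4}$$

To see this for smooth $w$, note that the left integrand is the divergence of $\Delta w\,\nabla w-\nabla^2w\,\nabla w$. The normal component of this field is

$$h\operatorname{div}_\Gamma(\tau+h\nu)-\nu\cdot(\tau\cdot\nabla_\Gamma)(\tau+h\nu).$$

One integration by parts on $\Gamma$ gives (4). The identity extends to $H^2$ by (3) and density.

For a positive function $w$, put

$$q=\frac{|\nabla w|^2}{w},\qquad \mathcal D=\int\big(|\nabla^2w|^2+q^2\big).$$

**Lemma 1.** *Let $w\in H^2(\Omega)$ be positive on $\overline\Omega$. Suppose that $2\partial_\nu w=g/w-\kappa w$ on $\Gamma$, with smooth $g,\kappa\ge0$. Then*

$$\int\Delta w\,(\Delta w+q)\ge\frac{\mathcal D}{16}-C-C\|\nabla\log w\|_{H^{1/2}(\Gamma)},$$

*where $C$ depends only on $\Omega$ and on bounds for $\sup w$ and for $g,\kappa$ in $H^{1/2}(\Gamma)\cap L^\infty(\Gamma)$.*

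*Proof.* Let $B=\nabla w\otimes\nabla w/w$ and $S=\nabla^2w-B$. Then $|B|=\operatorname{tr}B=q$ and

$$\nabla\cdot(q\nabla w)=q\Delta w+2\nabla^2w:B-q^2 .$$

We read this identity in two ways, using $|\operatorname{tr}S|\le2|S|$ in the second:

$$\Delta w\,(\Delta w+q)=|S|^2+\nabla\cdot(q\nabla w)+\big[(\Delta w)^2-|\nabla^2w|^2\big],\tag{5}$$

$$\nabla\cdot(q\nabla w)=2q^2+q\operatorname{tr}S+2S:B\ge q^2-4|S|^2.\tag{6}$$

Since $g\ge0$, we also have

$$J:=\int\nabla\cdot(q\nabla w)=\int_\Gamma q\,\partial_\nu w\ge-\frac12\int_\Gamma\kappa|\nabla w|^2 .$$

Use (6) for $J/5$ and this bound for $4J/5$. Since $|\nabla^2w|^2\le2|S|^2+2q^2$, we get

$$\int|S|^2+J\ge\frac15\int(|S|^2+q^2)-C\int_\Gamma|\nabla w|^2\ge\frac{\mathcal D}{15}-C\int_\Gamma|\nabla w|^2 .$$

For the bracket in (5) we use (4). The curvature terms there are bounded by $C|\nabla w|^2$. The boundary condition gives

$$-2\nabla_\Gamma w\cdot\nabla_\Gamma\partial_\nu w=\Big(\frac g{w^2}+\kappa\Big)|\nabla_\Gamma w|^2-\nabla_\Gamma g\cdot\nabla\log w+\nabla_\Gamma\kappa\cdot w\nabla w,$$

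and the first term on the right is nonnegative. By (3),

$$\int\Delta w\,(\Delta w+q)\ge\frac{\mathcal D}{15}-C\int_\Gamma|\nabla w|^2-C\|w\nabla w\|_{H^1}-C\|\nabla\log w\|_{H^{1/2}(\Gamma)}.$$

Finally, $\|\nabla w\|_2^2=\int wq\le C\mathcal D^{1/2}$. Hence $\int_\Gamma|\nabla w|^2\le C(1+\mathcal D^{3/4})$ by (3), and $\|w\nabla w\|_{H^1}\le C(1+\mathcal D^{1/2})$. Young's inequality finishes the proof. ∎

## 3. Approximate solutions

We assume the hypotheses of Theorem A. Outside Section 5 and the bound (2), we use only $0\le c_0\in H^1\cap L^\infty$. Put $M=\max(\|c_0\|_\infty,\|\gamma\|_{L^\infty(\Gamma)})$.

Fix $k\in\mathbb N$, and set $\varepsilon=1/k$ and $F(s)=s/(1+\varepsilon s)$. Let $\Pi_k$ be the projection onto the first $k$ Stokes eigenfunctions. Replace $\kappa,\gamma$ by $e^{\varepsilon\Delta_\Gamma}\kappa$ and $e^{\varepsilon\Delta_\Gamma}\gamma$, keeping the same names. These functions are smooth and nonnegative, and their $H^{1/2}$ and $L^\infty$ norms are no larger than before.

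On $(0,k)$ we solve

$$
\begin{aligned}
n_t+u\cdot\nabla n&=\nabla\cdot\big(\nabla n-nF'(n)\nabla c\big)&&\text{with zero flux on }\Gamma,\\
c_t+u\cdot\nabla c&=\Delta c-mc&&\text{with }\partial_\nu c=\kappa(\gamma-c),\\
u_t+\mu Au&=-\Pi_k(u\cdot\nabla u+m\nabla\varphi),&&\text{where }m=F(n),
\end{aligned}\tag{7}
$$

with initial data $(\min(n_0,k),\,c_0,\,\Pi_ku_0)$.

First consider the linear problem

$$v_t+u\cdot\nabla v=\Delta v-mv,\qquad \partial_\nu v=g_0-\kappa v,\qquad v(0)\in H^1,\tag{8}$$

with bounded $u$, bounded $m\ge0$, and smooth time-independent $g_0$. It has a unique solution in

$$\mathcal W=H^1(0,k;L^2)\cap L^2(0,k;H^2)\subset C([0,k];H^1).$$

This is the $L^2$ theory of the Robin Laplacian, applied after subtracting a smooth function that satisfies the boundary condition. If $0\le v(0)\le M$ and $0\le g_0\le M\kappa$, then testing with $v_-$ and $(v-M)_+$ gives $0\le v\le M$.

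Given $\bar n\in L^2(Q_k)$, insert $\bar n_+$ for $n$ in the expressions $F(n)$ and $nF'(n)$. Both are then bounded by $k$. Solve in turn:

- the ODE for $u$, which is globally solvable by its energy identity;
- problem (8) for $c$;
- the linear equation for $n$, in $L^2(0,k;H^1)\cap H^1(0,k;(H^1)^*)$.

All three solutions obey bounds independent of $\bar n$. By the Aubin–Lions lemma, the map $\bar n\mapsto n$ has precompact range in $L^2(Q_k)$. It is continuous, by compactness and the uniqueness in each of the three problems. Schauder's theorem gives a fixed point.

Testing with $n_-$ shows $n\ge0$, so the fixed point solves (7). Moreover $0\le c\le M$ and $\int n\le\int n_0$.

From now on, constants are independent of $k$ and of time unless stated otherwise.

## 4. The energy estimate

Put $\mathcal I=\int|\nabla\sqrt n|^2$. Test the first equation of (7) with $\log(n+\delta)$ and let $\delta\downarrow0$, using monotone and dominated convergence. This gives

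$$\frac d{dt}\int n\log n+4\mathcal I=\int\nabla m\cdot\nabla c.\tag{9}$$

Note that $m\le n$ and $|\nabla\sqrt m|\le|\nabla\sqrt n|$.

Define $r$ by $1/r=5/6-1/\rho$, so that $1<r<3/2$. Test the fluid equation with $u$. Since $\int n|\nabla\varphi||u|\le\|n\|_r\|\nabla\varphi\|_\rho\|u\|_6$, we get

$$\frac d{dt}\|u\|_2^2+\mu\|\nabla u\|_2^2\le C\|n\|_r^2.\tag{10}$$

The mass bound and Sobolev's inequality give $\|n\|_3\le C(1+\mathcal I)$. Interpolation with the mass gives $\|n\|_r^2\le C\|n\|_3^{3-3/r}$, and $3-3/r<1$. Using also $n\log n\le Cn^r$, and (3) for $\sqrt n$, we obtain

$$\|n\|_r^2+\int n\log n+\int_\Gamma n\le\delta\mathcal I+C_\delta\qquad\text{for every }\delta>0.\tag{11}$$

It remains to cancel the right side of (9).

Let $v\in\mathcal W$ solve (8), with $u,m$ from (7), and suppose $0\le v\le M$. A *shift* is a function $0<\beta\le1$, smooth in $x\in\overline\Omega$, which is Lipschitz in $t$ together with its $x$-derivatives. The main example is $\beta=1$. Define

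$$z=v+\beta,\qquad w=\sqrt z,\qquad g=g_0+\partial_\nu\beta+\kappa\beta,\qquad f=\beta_t+u\cdot\nabla\beta-\Delta\beta,$$

$$E=2\int|\nabla w|^2+\int_\Gamma(\kappa z-g\log z).$$

**Lemma 2.** *Suppose that $g\ge0$ and that $g(t)$ is uniformly bounded in $H^{1/2}(\Gamma)\cap L^\infty(\Gamma)$. Then $E$ is absolutely continuous and*

$$E'+\frac{\mathcal D}8\le-\int\big(\nabla m\cdot\nabla z+2m|\nabla w|^2\big)+2\int|\nabla\sqrt{m\beta}|^2+C\Big(\int_\Gamma m+\|\nabla u\|_2^2+R\Big),\tag{12}$$

*where*

$$R=1+\|\nabla\log w\|_{H^{1/2}(\Gamma)}+\int\frac{f^2}\beta+\int_\Gamma|g_t\log z|.$$

*Proof.* Since $\|\nabla z\|_4^2\le C\|z\|_\infty\|z\|_{H^2}$, the function $w$ has the same regularity as $v$. It satisfies

$$w_t=\Delta w+q-u\cdot\nabla w+\frac{f-mv}{2w},\qquad 2\partial_\nu w=\frac gw-\kappa w.\tag{13}$$

Green's formula gives

$$\frac d{dt}\,2\int|\nabla w|^2=-4\int w_t\Delta w+4\int_\Gamma w_t\,\partial_\nu w,\qquad 4w_t\,\partial_\nu w=\Big(\frac gz-\kappa\Big)z_t .$$

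Therefore

$$E'=-4\int w_t\Delta w-\int_\Gamma g_t\log z.\tag{14}$$

To justify (14) when $w_t$ has no trace, apply Green's formula to the pair $w(t+s)+w(t)$ and $\delta_sw=w(t+s)-w(t)$. The Taylor remainder on $\Gamma$ is $O(|\delta_sw|^2+s^2)$. By (3), its integral over $\Gamma$ and time is $O(\|\delta_sw\|_{L^2L^2}\|\delta_sw\|_{L^2H^1}+s^2)=o(s)$. Dividing by $s$ and letting $s\to0$ gives (14).

Now insert (13) into (14). Lemma 1 gives

$$-4\int\Delta w\,(\Delta w+q)\le-\frac{\mathcal D}4+CR.$$

Since $u$ is solenoidal and vanishes on $\Gamma$, and $|\nabla w|^2=wq$,

$$4\int(u\cdot\nabla w)\Delta w=-4\int\nabla u:(\nabla w\otimes\nabla w)\le C\|\nabla u\|_2\,\mathcal D^{1/2}.$$

Since $w^2\ge\beta$, we have $-2\int f\Delta w/w\le C(R\mathcal D)^{1/2}$.

For the consumption term, write $mv/w=mw-m\beta/w$ and integrate by parts:

$$2\int\frac{mv}w\Delta w=\int_\Gamma\frac{mv}z(g-\kappa z)-\int\big(\nabla m\cdot\nabla z+2m|\nabla w|^2\big)+2\int\Big(\nabla(m\beta)\cdot\frac{\nabla w}w-m\beta\frac{|\nabla w|^2}{w^2}\Big).$$

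The boundary integral is at most $C\int_\Gamma m$. The last bracket is at most $|\nabla\sqrt{m\beta}|^2$, by completing the square. Young's inequality gives (12). ∎

**Proposition 3.** *For every $t\in[0,k]$ and every interval $J\subset(0,k)$ of length at most one,*

$$\int n\log n+\|\nabla c\|_2^2+\|u\|_2^2\le C,\qquad \int_J\big(\mathcal I+\|c\|_{H^2}^2+\|\nabla c\|_4^4+\|\nabla u\|_2^2\big)\,dt\le C.$$

*Proof.* Take $v=c$ and $\beta=1$. Then $f=0$, $g=\kappa(\gamma+1)$ and $1\le z\le M+1$. Hence

$$E=2\|\nabla w\|_2^2+O(1),\qquad R\le C(1+\mathcal D^{1/2}).$$

Add (9), (12) and $K$ times (10), with $K$ large. The terms $\int\nabla m\cdot\nabla c$ cancel, and $2\int|\nabla\sqrt m|^2\le2\mathcal I$. By (11), the function $\mathcal F=\int n\log n+E+K\|u\|_2^2$ satisfies

$$\mathcal F'+\mathcal G\le C,\qquad \mathcal G=\mathcal I+\frac{\mathcal D}{16}+\|\nabla u\|_2^2.$$

By (11), Poincaré's inequality and $\|\nabla w\|_2^2\le C\mathcal D^{1/2}$, we have $-C\le\mathcal F\le C(1+\mathcal G)$. So $\mathcal F'+b\mathcal F\le C$ for some $b>0$.

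Since $\mathcal F(0)\le C$, the function $\mathcal F$ is bounded, and then so is $\int_J\mathcal G$. As $c=w^2-1$, this proves the claim. ∎

## 5. The bound on $\nabla\sqrt c$

We now use a shift that almost vanishes at a prescribed time $t_0$. We also use the elementary inequality

$$|\nabla\sqrt{a+b}|^2\le|\nabla\sqrt a|^2+|\nabla\sqrt b|^2.\tag{15}$$

**Proposition 4.** *Let $c_k$ denote the oxygen component of the solution of (7). For every $t_0>0$ there are functions $0<\beta_k\le k^{-3/4}$ on $\Omega$ such that*

$$\limsup_{k\to\infty}\big\|\nabla\sqrt{c_k(t_0)+2\beta_k}\big\|_2^2\le C,$$

*with $C$ independent of $t_0$.*

*Proof.* Let $k>t_0$. Write $c=v_1+v_2$, where both terms solve (8):

- $v_1$ has initial value $c_0$ and $g_0=0$;
- $v_2$ has initial value $0$ and $g_0=\kappa\gamma$.

Then $0\le v_i\le M$. Integrating the equation gives $\int v_2(t)\le Ct$.

*Step 1: the shift.* Let $\sigma\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$. On $[0,t_0]$ put

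$$\ell=\min(1,\ t+\varepsilon,\ t_0-t+\varepsilon)^{1/2},\qquad \chi=e^{-\sigma/\ell},\qquad \beta=\ell^{3/2}\chi^2.$$

Then $|\ell'|\le1/\ell$, $|\nabla\chi|\le C\chi/\ell$ and $\int\chi\le C\ell$. In particular $\|\nabla\sqrt\beta\|_2\le C$.

Here $g=g_0+2\ell^{1/2}+\kappa\ell^{3/2}$, so Lemma 2 applies to $v_1$ and to $v_2$. We estimate the three nonconstant terms of $R$.

- Since $|f|\le C\beta\big(\ell^{-2}(1+\sigma/\ell)+\ell^{-1}|u|\big)$ and $\|u\|_2\le C$, we have $\int f^2/\beta\le C\ell^{-3/2}$.
- On $\Gamma$ we have $|g_t|\le C\ell^{-3/2}$ and $\ell^{3/2}\le z\le M+1$. So $|g_t\log z|\le C\ell^{-7/4}$.
- We have $\chi=1$ on $\Gamma$, $\chi/w\le\ell^{-3/4}$, and $\ell^{-1}|\nabla\log w|\le q/w+\ell^{-2}$. Hence
$$\|\nabla\log w\|_{H^{1/2}(\Gamma)}\le C\|\chi\nabla\log w\|_{H^1}\le C\Big\|\frac\chi w\big(|\nabla^2w|+q\big)+\frac\chi{\ell^2}\Big\|_2\le C\ell^{-3/4}\mathcal D^{1/2}+C\ell^{-3/2}.$$

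The terms of (12) that contain $m$ are controlled by (11) and by

$$-\nabla m\cdot\nabla z-2m|\nabla w|^2\le2z|\nabla\sqrt m|^2,\qquad \int|\nabla\sqrt{m\beta}|^2\le2\mathcal I+C\ell^{-1/2}.$$

So for both $v_1$ and $v_2$,

$$E'+\frac{\mathcal D}{16}\le h:=C\big(\mathcal I+\|\nabla u\|_2^2+\ell^{-7/4}\big).\tag{16}$$

We have $\ell^{-7/4}\le1+t^{-7/8}+(t_0-t)^{-7/8}$. With Proposition 3, this shows that the integrals of $h$ over unit intervals are bounded independently of $k$ and $t_0$. Also, $(g-g_0)\log z$ is uniformly bounded on $\Gamma$.

*Step 2: the part $v_1$.* Here $g_0=0$, so

$$E=2\|\nabla w\|_2^2+O(1)\le C(1+\mathcal D).$$

By (15), $E(0)\le C$. By (16), $E'+bE\le h+C$ for some $b>0$. Therefore $\|\nabla w(t_0)\|_2\le C$.

*Step 3: the part $v_2$.* This part starts from zero, so we measure it on the scale $\lambda=\min(1,t+\varepsilon)^{1/2}$. Since $\ell\le\lambda$, we have $\|w\|_2^2=\int(v_2+\beta)\le C\lambda^2$. Set

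$$Y=E+\log\lambda\int_\Gamma g_0=2\|\nabla w\|_2^2+\int_\Gamma g_0\log\frac\lambda z+O(1).$$

We claim that

$$\|\nabla w\|_2^2-C\le Y\le C(1+\lambda^2\mathcal D).\tag{17}$$

For the lower bound, use $\log(\lambda/z)\ge-z/\lambda$. By (3), $\int_\Gamma z\le C\lambda(1+\|\nabla w\|_2)$, and the bound follows.

For the upper bound, first note that $\|\nabla w\|_2^2=\int wq\le C\lambda\mathcal D^{1/2}$. The boundary condition in (13) gives $g_0/w\le2|\nabla w|+C$ on $\Gamma$. Hence

$$g_0\log\frac\lambda z=g_0\log\frac{\lambda g_0}z-g_0\log g_0\le\frac{\lambda g_0^2}z+1\le C(1+\lambda|\nabla w|^2).$$

By (3),

$$\lambda\int_\Gamma|\nabla w|^2\le C\|\nabla w\|_2\big(\|\nabla w\|_2+\lambda\mathcal D^{1/2}\big)\le C(1+\lambda^2\mathcal D).$$

This proves (17).

Since $\lambda'/\lambda\le\lambda^{-2}$, (16) and (17) give constants $b,C_1>0$ with

$$Y'+b\lambda^{-2}(Y-C_1)\le h.$$

The same inequality holds with $(Y-C_1)_+$ in place of $Y-C_1$. At $t=0$ we have $z=\beta$ and $\ell=\lambda=\sqrt\varepsilon$, so $Y(0)\le C(1+|\log\varepsilon|)$. As $\lambda^{-2}=\max(1,(t+\varepsilon)^{-1})$, integration yields

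$$Y(t_0)\le C_1+C(1+|\log\varepsilon|)\Big(\frac\varepsilon{t_0}\Big)^b+\int_0^{t_0}e^{-b(t_0-t)}h\,dt.$$

The middle term tends to zero as $k\to\infty$, and the last term is at most $C$. By (17), $\limsup_k\|\nabla w(t_0)\|_2\le C$.

Now combine Steps 2 and 3 using (15), with $\beta_k=\beta(t_0)\le\varepsilon^{3/4}$. ∎

## 6. Proof of Theorem A

Let $(n_k,c_k,u_k)$ solve (7), and fix $T$. In this section, bounds on $Q_T$ may depend on $T$.

By Proposition 3, $\sqrt{n_k}$ and $u_k$ are bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q_T)$. Hence $n_k$ is bounded in $L^{5/3}(Q_T)$, and $\nabla n_k=2\sqrt{n_k}\,\nabla\sqrt{n_k}$ is bounded in $L^{5/4}(Q_T)$. Also $c_k$ is bounded in $L^\infty H^1\cap L^2H^2$, and $\nabla c_k$ in $L^4(Q_T)$.

The equations and Hölder's inequality now bound

$$\partial_tn_k\ \text{ in }L^{10/9}(0,T;(W^{1,10})^*),\qquad \partial_tc_k\ \text{ in }L^{5/3}(Q_T),\qquad \partial_tu_k\ \text{ in }L^{4/3}(0,T;V^*).$$

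For the last bound we used $\|u\|_4^2\le C\|u\|_2^{1/2}\|\nabla u\|_2^{3/2}$, estimate (11), and the fact that $\Pi_k$ is a contraction on $V$.

By the Aubin–Lions–Simon lemma [Si], a diagonal subsequence converges almost everywhere to a limit $(n,c,u)$. It converges weakly, or weakly-$*$, in the spaces above, and $c_k\to c$ in $L^2H^1\cap C([0,T];L^2)$. By Vitali's theorem, the following convergences hold in $L^p(Q_T)$:

- $n_k$, $F(n_k)$ and $n_kF'(n_k)$ tend to $n$, for $p<5/3$;
- $u_k\to u$, for $p<10/3$;
- $\nabla c_k\to\nabla c$, for $p<4$.

Since $\frac35+\frac3{10}<1$, all products in the weak formulation converge in $L^1(Q_T)$. The boundary term converges by the trace theorem and the $L^2(\Gamma)$ convergence of the smoothed $\kappa,\gamma$. In the fluid equation we test with $\Pi_k\xi$, which tends to $\xi$ in $C^1([0,T];V)$. Thus $(n,c,u)$ is a global weak solution.

The entropy bound makes the functions $n_k(t)$ uniformly integrable. By the bounds on the time derivatives and the Arzelà–Ascoli theorem, we may therefore assume that $n_k(t)\rightharpoonup n(t)$ in $L^1$ and $u_k(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. Also $\sqrt{c_k(t_0)+2\beta_k}\to\sqrt{c(t_0)}$ in $L^2$ for every $t_0>0$. Propositions 3 and 4 and weak lower semicontinuity give (2). ∎

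## 7. Proof of Theorem B

Let $d\le2$. We show that the weak solution just constructed is classical. Constants may now depend on $T$.

### Standard facts

**(H)** The Neumann heat kernel satisfies $|\nabla_x^jK(t,x,y)|\le Ct^{-(d+j)/2}e^{-|x-y|^2/(Ct)}$ for $j=0,1$ and $t\le T$. Consequently, for $1<p\le s\le\infty$,

$$\|\nabla e^{t\Delta}f\|_s+\|e^{t\Delta}\nabla\cdot f\|_s\le Ct^{-\frac12-\frac1p+\frac1s}\|f\|_p,\qquad \|\nabla e^{t\Delta}(h\,dS)\|_{10}\le Ct^{-\frac{19}{20}}\|h\|_{L^\infty(\Gamma)}.$$

The second bound interpolates between $t^{-1/2}$ in $L^1$ and $t^{-1}$ in $L^\infty$. Also $e^{t\Delta}$ is uniformly bounded on $W^{1,10}$. See [LSU, Chapter IV] and [W10, Lemma 1.3].

**(P)** Let $v\in L^2H^1$ be a bounded weak solution of

$$v_t-\Delta v+b\cdot\nabla v=f,\qquad \partial_\nu v+av=h.$$

Suppose that $b$ is bounded, that $f\in L^p$ for all finite $p$, and that $a,h$ are Lipschitz in $x$ and $\frac12$-Hölder in $t$. Then, away from the initial time, $v\in W^{2,1}_p$ for all finite $p$. In particular $v\in C^{1+\theta,(1+\theta)/2}$ up to $\Gamma$ for all $\theta<1$.

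If moreover $b,f\in C^{\theta,\theta/2}$ locally in the interior, then $v\in C^{2+\theta,1+\theta/2}$ there. This holds up to $\Gamma$ if the assumption on $b,f$ does and $a,h\in C^{1+\theta,(1+\theta)/2}$. See [LSU, Chapter IV].

**(S)** For bounded weak solutions of the no-slip Stokes system, away from the initial time, a force in $L^p$ with $1<p<\infty$ gives $u\in W^{2,1}_p$. A Hölder force gives $u\in C^{2+\theta,1+\theta/2}$ and a pressure gradient in $C^{\theta,\theta/2}$ up to $\Gamma$, for some $\theta>0$. See [So].

**(N)** A planar Navier–Stokes weak solution in $L^\infty L^2\cap L^2V$, with $u_0\in V$ and force in $L^2(Q_T)$, belongs to $L^\infty V\cap L^2D(A)$. See [Te, Chapter III, §3].

### Step 1: $n\in L^\infty L^2\cap L^2H^1$

For $d\le2$ we have $\|y\|_4^2\le C\|y\|_2\|y\|_{H^1}$. Therefore

$$\|y\nabla c\|_2^2\le\delta\|\nabla y\|_2^2+C_\delta(1+\|\nabla c\|_4^4)\|y\|_2^2.\tag{18}$$

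Testing (7) with $n_k$ gives

$$\frac d{dt}\|n_k\|_2^2+\|\nabla n_k\|_2^2\le\|n_k\nabla c_k\|_2^2 .$$

Apply (18) with $c_k$, Proposition 3 and Gronwall's lemma, and pass to the limit. We get $n\in L^\infty L^2\cap L^2H^1\subset L^4(Q_T)$.

### Step 2: continuity up to $t=0$

Let $d=2$. Then $u_0\in V$, so (N) applies. It gives $\nabla u\in L^4(Q_T)$ and $u\cdot\nabla u+n\nabla\varphi\in L^4(0,T;L^2)$.

Choose $\frac12<\theta<\min(\alpha,\frac34)$. Duhamel's formula and $\|A^\theta e^{-\mu tA}\|\le Ct^{-\theta}$ give

$$u\in C([0,T];D(A^\theta))\subset C(\overline{Q_T}).$$

For $d=1$ we have $u=0$, and $P$ is a primitive of $n\varphi_x$.

Next,

$$c(t)=e^{t\Delta}c_0+\int_0^te^{(t-s)\Delta}\big[\kappa(\gamma-c)\,dS-u\cdot\nabla c-nc\big]\,ds,$$

and $u\cdot\nabla c+nc\in L^4(Q_T)$. Since $\frac12+\frac14-\frac1{10}<\frac34$, (H) gives $c\in L^\infty W^{1,10}$. Together with $c\in C([0,T];L^2)$, this gives $c\in C(\overline{Q_T})$.

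Thus $b=u+\nabla c\in L^\infty L^{10}$, and

$$n(t)=e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}\nabla\cdot(nb)\,ds.$$

Apply (H) twice. First, $nb\in L^\infty L^{5/3}$ gives $n\in L^\infty L^5$. Then $nb\in L^\infty L^{10/3}$ gives $n\in C(\overline{Q_T})$.

### Step 3: regularity for $t>0$

By (P), $c\in W^{2,1}_p$ for all finite $p$. The same then holds for $n$, which solves

$$n_t-\Delta n+b\cdot\nabla n=-n\Delta c,\qquad \partial_\nu n=\kappa(\gamma-c)n.$$

By (S), $u\in W^{2,1}_4$, so $\nabla u\in L^p$ for all finite $p$. A second application gives $u\in W^{2,1}_p$.

Now write the fluid equation as

$$u_t-\mu\Delta u-\nabla(P-n\varphi)=\varphi\nabla n-u\cdot\nabla u.$$

The right side is Hölder continuous. By (S), $u\in C^{2+\theta,1+\theta/2}$ and $\nabla(P-n\varphi)\in C^{\theta,\theta/2}$ up to $\Gamma$, for some $\theta>0$. We normalize $P$ by $\int(P-n\varphi)=0$.

Finally, apply the Hölder part of (P), first to $c$ and then to $n$. This shows that the solution is classical. If $\kappa,\gamma,\varphi$ have Hölder derivatives, these estimates hold up to $\Gamma$ and $\nabla(n\varphi)$ is Hölder. This gives the last assertion of Theorem B.

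### Step 4: uniqueness

Let $(\tilde n,\tilde c,\tilde u)$ be any classical solution with the same data. Let $(\hat n,\hat c,\hat u)$ be our solution minus this one, and put $y=\|\hat n\|_2^2+\|\hat c\|_2^2+\|\hat u\|_2^2$.

Both solutions are bounded on $\overline{Q_T}$. Write the transport terms in divergence form, and use

$$n\nabla c-\tilde n\nabla\tilde c=\hat n\nabla c+\tilde n\nabla\hat c .$$

Testing the difference equations for $t>0$ gives

$$\frac d{dt}\|\hat n\|_2^2+\|\nabla\hat n\|_2^2\le C\big(\|\hat n\nabla c\|_2^2+\|\nabla\hat c\|_2^2+y\big),$$

$$\frac d{dt}\big(\|\hat c\|_2^2+\|\hat u\|_2^2\big)+\|\nabla\hat c\|_2^2\le Cy.$$

In the second line we dropped the nonnegative term $2\int_\Gamma\kappa\hat c^2$ on the left.

Add a large multiple of the second inequality to the first and use (18). For a quantity $\bar y$ comparable to $y$, this gives

$$\bar y'\le C(1+\|\nabla c\|_4^4)\,\bar y.$$

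The coefficient is integrable on $(0,T)$, and $\bar y(t)\to0$ as $t\downarrow0$. Hence $y\equiv0$, and the fluid equation determines $\nabla P$. ∎

## References

[Br] M. Braukhoff, *Global (weak) solution of the chemotaxis-Navier–Stokes equations with non-homogeneous boundary conditions and logistic growth*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 1013–1039.

[BT] M. Braukhoff, B. Q. Tang, *Global solutions for chemotaxis-Navier-Stokes system with Robin boundary conditions*, J. Differential Equations 269 (2020). Numbering and comments refer to arXiv:1909.12547.

[CG] A. L. Corrêa Vianna Filho, F. Guillén-González, *Uniform in time solutions for a chemotaxis with potential consumption model*, Nonlinear Anal. Real World Appl. 70 (2023).

[DLM] R. Duan, A. Lorz, P. Markowich, *Global solutions to the coupled chemotaxis-fluid equations*, Comm. Partial Differential Equations 35 (2010), 1635–1673.

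[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[Ho] Q. Hou, *Global solvability to a two-dimensional chemotaxis-Euler system with Robin boundary conditions on oxygen*, arXiv:2605.05740.

[Ji] C. Jin, *Global classical solution to the chemotaxis-Navier-Stokes system with some realistic boundary conditions*, Proc. Roy. Soc. Edinburgh Sect. A, published online 2023.

[JWZ] J. Jiang, H. Wu, S. Zheng, *Global existence and asymptotic behavior of solutions to a chemotaxis-fluid system on general bounded domain*, arXiv:1409.0412.

[KA] D. Kim, J. Ahn, *Chemotaxis-consumption system with Robin boundary conditions coupled to the (Navier–)Stokes equations*, Adv. Nonlinear Anal. 15 (2026), 20250152.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[Si] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987), 65–96.

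[So] V. A. Solonnikov, *Estimates for solutions of nonstationary Navier–Stokes equations*, J. Soviet Math. 8 (1977), 467–529.

[Te] R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1984.

[Tu] I. Tuval et al., *Bacterial swimming and oxygen transport near contact lines*, Proc. Natl. Acad. Sci. USA 102 (2005), 2277–2282.

[W10] M. Winkler, *Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model*, J. Differential Equations 248 (2010), 2889–2905.

[W12] M. Winkler, *Global large-data solutions in a chemotaxis-(Navier–)Stokes system modeling cellular swimming in fluid drops*, Comm. Partial Differential Equations 37 (2012), 319–351.

[W16] M. Winkler, *Global weak solutions in a three-dimensional chemotaxis–Navier–Stokes system*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016), 1329–1352.

[WX] C. Wu, Z. Xiang, *Asymptotic dynamics on a chemotaxis-Navier–Stokes system with nonlinear diffusion and inhomogeneous boundary conditions*, Math. Models Methods Appl. Sci. 30 (2020).
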